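\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uk}{\mathfrak u}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\diag}{diag}
\setlist[enumerate]{leftmargin=8mm}

\title{Abelian-by-nilpotent groups and the Identity Problem}
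\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Identity Problem and the Subgroup Problem ask whether finitely many given elements of a group generate a semigroup that contains the identity, respectively is a group. Both are shown to be decidable in every finitely generated virtually abelian-by-nilpotent group, and in the direct product of such a group with a finitely generated virtually solvable matrix group over the algebraic numbers. This contains the known theorems for nilpotent, metabelian and solvable matrix groups. The proof rests on a local-global principle for positive connected elements of modules over nilpotent group rings.

Both problems are shown to be undecidable in a (class~$2$ nilpotent)-by-cyclic group of triangular $5\times5$ matrices over $\Z[x^{\pm1}]$. It follows that they are decidable in all finitely generated virtually solvable matrix groups over a field exactly when the field has positive characteristic or is algebraic over $\Q$.
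\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper studies how far into the class of solvable groups two basic questions about semigroups remain decidable, using convex geometry, flows on Cayley graphs and modules over group rings.

Let $G$ be a finitely generated group with identity $e$, and write $S^+$ for the semigroup generated by a finite non-empty set $S$ of elements, given as words in the generators. The \emph{Identity Problem} is to decide whether $e\in S^+$. The \emph{Subgroup Problem}, also called the Group Problem, is to decide whether $S^+$ is a group. Both are undecidable in $\mathrm{SL}_4(\Z)$~\cite{BP10}. After Dong's solution for nilpotent groups of class at most ten~\cite{DongSODA}, they were solved for all finitely generated nilpotent groups by Bodart, Ciobanu and Metcalfe~\cite[Theorem~1]{BCM24} and, independently, by Shafrir~\cite{Shafrir}. The strongest results that we know of are Dong's for finitely generated metabelian groups~\cite{DongSTOC}, and Bodart and Dong's for virtually solvable subgroups of $\GL_d(\overline\Q)$~\cite{BD24}.

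Our first goal is a theorem containing all of these. Recall that a group is \emph{abelian-by-nilpotent} if it has an abelian normal subgroup with nilpotent quotient.

\begin{Theorem}\label{t:main}\
\begin{enumerate}[label={\normalfont(\alph*)}]
\item The Identity and Subgroup Problems are decidable in every finitely generated virtually abelian-by-nilpotent group, by an algorithm that is uniform in the group.
\item Both problems are decidable in $G_1\times G_2$ whenever $G_1$ is a group as in {\normalfont(a)} and $G_2$ is a finitely generated virtually solvable subgroup of $\GL_d(\overline\Q)$.
\end{enumerate}
\end{Theorem}

\noindent
The groups in the earlier theorems are all virtually nilpotent-by-abelian. Part (a) leaves that class: it applies, for example, to the wreath product of $\Z$ with the integer Heisenberg group, in which the derived subgroup of every finite-index subgroup contains $\Z\wr\Z$.

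As in~\cite{DongSTOC}, we translate words into flows on a Cayley graph, and look for a non-negative flow with connected support in a given module. Our main tool, Proposition~\ref{p:main}, lists the obstructions to finding one. Over commutative group rings, principles of this kind are due to Einsiedler, Mouat and Tuncel~\cite{EMT} (for positivity) and to Dong~\cite{DongSTOC} (who also treats connectivity, through the faces of Newton polytopes). We replace the polytopes by a closure operator on subgraphs, which handles positivity and connectivity together. Nilpotency enters through Lemma~\ref{l:spread}, a statement about subsets of a nilpotent group in which one can move in every direction.

Our second goal is to locate the limit of such results among linear groups. Bodart and Dong~\cite{BD24} leave open what happens over fields other than $\overline\Q$, and observe that their method fails over $\Q(x)$. We show that decidability itself fails there.

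\begin{Theorem}\label{t:undecidable}
There is a finitely generated group $G$ of upper triangular $5\times5$ matrices over $\Z[x^{\pm1}]$ in which the Identity and Subgroup Problems are undecidable. It is centre-by-metabelian, and is an extension of a nilpotent group of class~$2$ by $\Z$. Moreover, $G$ has a finitely generated subgroup with undecidable membership problem.
\end{Theorem}

Thus `abelian' cannot be weakened to `nilpotent of class $2$' in Theorem~\ref{t:main}(a), even for linear groups. We also obtain a complete answer for fields:

\begin{Corollary}\label{c:fields}
For a field $k$, the Identity Problem is decidable in every finitely generated virtually solvable subgroup of $\GL_d(k)$, for every $d$, if and only if $k$ has positive characteristic or is algebraic over $\Q$. The same holds for the Subgroup Problem.
\end{Corollary}

\subsection*{Related membership problems}
Romanovskii solved subgroup membership in finitely generated abelian-by-nilpotent groups~\cite{Rom80}, and Kopytov solved it in solvable matrix groups over number fields~\cite{Kop68}. Submonoid membership is undecidable already in some nilpotent groups~\cite{Romankov}. As noted in~\cite{BD24}, centre-by-metabelian groups with decidable Word Problem and undecidable Identity Problem are provided by~\cite{ALM}. In those groups one cannot recognise the elements of finite order, so they are not linear.

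\subsection*{Complexity of the algorithm}
Our algorithm runs two searches in parallel, and we obtain no bound on its running time. For a fixed nilpotent group, polynomial time is achieved in~\cite{BCM24}.

\subsection*{Structure of the paper}
Section~\ref{s:networks} turns the Subgroup Problem into a question about flows, and Section~\ref{s:convex} proves the local-global principle. The two parts of Theorem~\ref{t:main} are proved in Sections~\ref{s:algorithm} and~\ref{s:linear}. Section~\ref{s:undecidable} proves Theorem~\ref{t:undecidable} and Corollary~\ref{c:fields}, and closes with two questions that we have not been able to settle.

\section{Words, flows and networks}\label{s:networks}

We regard $S$ as an alphabet, write $[g,h]=ghg^{-1}h^{-1}$, and use left modules. The following facts are well known (see, e.g.,~\cite{DongSTOC}).

\begin{Lemma}\label{l:words}\
\begin{enumerate}[label={\normalfont(\alph*)}]
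\item $S^+$ is a group if and only if some word in $S$ that uses every letter represents $e$.
\item $e\in S^+$ if and only if $S_0^+$ is a group for some non-empty $S_0\subseteq S$.
\item Neither problem changes on dividing $G$ by a normal torsion subgroup.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $usu'=e$, then $s^{-1}=u'u$. Conversely, if $S^+$ is a group, follow the product of all the letters by a word for its inverse. This proves (a), and (b) follows. For (c), raise the word in (a) to a power.
\end{proof}

So an algorithm for the Subgroup Problem also solves the Identity Problem.

Our graphs are directed and may have loops and multiple edges. Paths and connectivity ignore directions unless we say otherwise. Let $H$ be a finitely generated nilpotent group. An \emph{$H$-graph} is a graph $\Gamma$ on which $H$ acts with finitely many orbits of vertices and edges. The action must be free, except that there may be one distinguished fixed vertex, the \emph{sink}. \emph{If there is a sink, every subgraph is understood to contain it.}

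Let $E$ be the edge set of $\Gamma$. The finitely supported functions $E\to\Q$ form a finitely generated free $\Q[H]$-module $\Q[E]$. For $f\in\Q[E]$, let $\Gamma(f)$ be the subgraph formed by the edges $\eps$ with $f(\eps)\neq0$ and their endpoints. A \emph{network} over $H$ is a pair $(\Gamma,M)$, where $M$ is a submodule of $\Q[E]$. It is \emph{traversable} if every finite set of edges lies in $\Gamma(f)$ for some $f\in M$ with $f\ge0$ and $\Gamma(f)$ connected. This property has a finite certificate.

\begin{Lemma}\label{l:certificate}
Let $\Sigma$ be a finite symmetric generating set of $H$, and suppose $E\ne\emptyset$. Then $(\Gamma,M)$ is traversable if and only if there is $f\in M$ with $f\ge0$ such that $\Gamma(f)$ is connected, meets every orbit of edges, and meets $s\Gamma(f)$ for each $s\in\Sigma$.
\end{Lemma}
\begin{proof}
For necessity, apply the definition to a set of orbit representatives together with their $\Sigma$-translates. For sufficiency, sum the translates $hf$ over a large ball in $H$.
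\end{proof}

Now let $G=\langle S\rangle$, and let $L\le N$ be normal subgroups of $G$ such that $Q=G/N$ is virtually nilpotent and $N/L$ is torsion-free abelian. Let $\Gamma$ be the Cayley graph with vertex set $Q$ and an edge $(q,s)$ from $q$ to $qs$ for each $q\in Q$ and $s\in S$. It is a connected $H$-graph without sink, for any nilpotent subgroup $H$ of finite index in $Q$.

A group word $u$ traces a path from the vertex $e$. Let $[u]\in\Z[E]$ count its edges, with signs. If $K_0$ is the kernel of the map from the free group $F(S)$ to $Q$, then $u\mapsto[u]$ identifies $K_0/[K_0,K_0]$ with the module of integral cycles of $\Gamma$. Hence $[u]\mapsto uL$ extends to a module homomorphism
\begin{equation}\label{e:theta}
\theta\colon\mathcal Z\longrightarrow (N/L)\otimes\Q ,
\end{equation}
where $\mathcal Z\le\Q[E]$ is the space of rational cycles. The next statement is the translation used in~\cite{DongSTOC} for abelian $Q$.

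\begin{Proposition}\label{p:euler}
The image of $S^+$ in $G/L$ is a group if and only if $(\Gamma,\ker\theta)$ is traversable.
\end{Proposition}
\begin{proof}
If the image is a group, it is all of $G/L$. Any finite set of edges then lies on a directed path from $e$, whose label extends to a positive word $u$ representing an element of $L$. Take $f=[u]$.

Conversely, take $f\in\ker\theta$ with $f\ge0$ and with $\Gamma(f)$ connected and containing all the edges $(e,s)$. After scaling, $f$ is integral. As $f$ is a cycle, Euler's theorem gives a positive word $u$ with $[u]=f$. This word uses every letter, and it represents an element of $L$ because $N/L$ is torsion-free. Apply Lemma~\ref{l:words}(a).
\end{proof}

\section{Convex geometry and networks over nilpotent groups}\label{s:convex}

Throughout this section, $H$ is a finitely generated nilpotent group, with finite symmetric generating set $\Sigma$ and word length $|\cdot|$.

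\subsection{Preliminaries}
Suppose that $H$ has class $c\ge2$. The central subgroup $Z=\gamma_c(H)$ is generated by finitely many commutators $[g,h]$, which satisfy $[g,h]^{ab}=[g^a,h^b]$. Writing $n=a^2+r$ with $0\le r\le2a$ shows that $|[g,h]^{\pm n}|=O(\sqrt n)$. So if $\|\cdot\|$ is a word length on $Z$, there is a constant $\kappa_0$ with
\begin{equation}\label{e:distortion}
|z|\le \kappa_0\|z\|^{1/2}\qquad(z\in Z).
\end{equation}

Let $T\subseteq H$ be finite. Call $Y\subseteq H$ \emph{$T$-spread} if for every $y\in Y$ and every non-zero $w\in\Hom(H,\R)$, there is $t\in T$ with $w(t)<0$ and $yt\in Y$. Left translates of $T$-spread sets are $T$-spread.

The next lemma can be seen as a version of the criterion in~\cite{BCM24,Shafrir} for a semigroup to be a finite-index subgroup, in which the available generators vary from point to point. Its abelian case follows an argument of Bieri and Strebel~\cite{BS80}.

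\begin{Lemma}\label{l:spread}
For each finite $T\subseteq H$, some finite subset of $H$ meets every non-empty $T$-spread set.
\end{Lemma}
\begin{proof}
We use induction on the class $c$. Let $Y$ be non-empty and $T$-spread.

\medskip
\noindent\textbf{Base case.} Let $H$ be abelian, let $\pi\colon H\to\Z^r$ be onto with finite kernel, and write $\|\cdot\|_2$ for the Euclidean norm. The unit sphere is compact and $T$ has finitely many subsets. So there is $\delta>0$, depending only on $T$, such that for each $y\in Y$ and each unit vector $\xi$, some $t\in T$ has $yt\in Y$ and $\xi\cdot\pi(t)\le-\delta$. Let $\rho$ bound $\|\pi(t)\|_2$ on $T$, and choose $y\in Y$ with $\|\pi(y)\|_2$ minimal. If $\pi(y)\neq0$, taking $\xi$ in its direction gives
\[
\|\pi(y)\|_2^2\le\|\pi(yt)\|_2^2\le\|\pi(y)\|_2^2-2\delta\|\pi(y)\|_2+\rho^2 .
\]
Thus $\|\pi(y)\|_2\le\rho^2/2\delta$, which confines $y$ to a finite set.

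\medskip
\noindent\textbf{Induction step.} Let $c\ge2$ and $Z=\gamma_c(H)$. The image of a $T$-spread set in $H/Z$ is spread for the image of $T$. By induction and translation, there is a finite $B\subseteq H$ such that every non-empty $T$-spread set meets $gBZ$, for every $g\in H$.

The $T$-spread sets containing $e$ form a closed, hence compact, subset of $\{0,1\}^H$. So for each $g$ there is a \emph{finite} set $F_g\subseteq gBZ$ that meets all of them. For $b\in B$ and $s\in\Sigma$, the set $bF_{b^{-1}s}$ is a finite subset of $sBZ$. Choose $\kappa$ so that, for all such $b$ and $s$, its elements have the form $sb'z'$ with $b'\in B$, $z'\in Z$ and $\|z'\|\le\kappa$.

Suppose that $hbz\in Y$ with $h\in H$, $b\in B$ and $z\in Z$, and let $s\in\Sigma$. Then $(hbz)^{-1}Y$ meets $F_{b^{-1}s}$. As $Z$ is central,
\begin{equation}\label{e:step}
hs\,b'\,zz'\in Y\quad\text{for some $b'\in B$ and $z'\in Z$ with $\|z'\|\le\kappa$.}
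\end{equation}
Now take $bz\in Y\cap BZ$ with $\|z\|$ minimal. Starting from $h=e$, apply \eqref{e:step} along a shortest word for $z^{-1}$. We reach an element $z^{-1}b'zz'=b'z'$ of $Y$ with $\|z'\|\le\kappa|z|$. By minimality and \eqref{e:distortion}, $\|z\|\le\kappa\kappa_0\|z\|^{1/2}$. Hence $Y$ meets the finite set $B\{z\in Z:\|z\|\le(\kappa\kappa_0)^2\}$.
\end{proof}

We also need the fixed ray property of nilpotent groups, which goes back to Margulis~\cite{Margulis} and Conze and Guivarc'h~\cite{CG}. We include the short proof.

\begin{Lemma}\label{l:ray}
Let $H$ act by continuous linear maps on a Hausdorff locally convex space, preserving a non-zero closed convex cone $\mathcal K$. Suppose that some continuous linear form $\ell$ is positive on $\mathcal K\setminus\{0\}$, and that $\mathcal K\cap\{\ell=1\}$ is compact. Then $\mathcal K$ contains a non-zero common eigenvector of $H$.
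\end{Lemma}
\begin{proof}
Let $z$ be central. By the Schauder--Tychonoff theorem, $\varphi\mapsto z\varphi/\ell(z\varphi)$ has a fixed point in $\mathcal K\cap\{\ell=1\}$. So $z$ has an eigenvector in $\mathcal K$, with eigenvalue $\lambda>0$. The intersection of $\mathcal K$ with this eigenspace again satisfies the hypotheses. Repeating the argument, we may assume that the generators of $Z=\gamma_c(H)$ act on $\mathcal K$ by positive scalars. If $H$ is abelian, we are done.

Suppose $c\ge2$. By compactness there is $\kappa\ge1$ with $\ell(s\varphi)\le\kappa\ell(\varphi)$ for all $s\in\Sigma$ and $\varphi\in\mathcal K$. If $z\in Z$ acts by $\lambda$, then $\lambda^n\le\kappa^{|z^n|}$ for all $n\in\Z$, and \eqref{e:distortion} forces $\lambda=1$. Now apply induction to the action of $H/Z$ on the $Z$-fixed vectors.
\end{proof}

\subsection{Closures of subgraphs}
Fix a network $(\Gamma,M)$ and a subgraph $D$. Call $f\in M$ \emph{$D$-admissible} if $f\ge0$ on the edges outside $D$ and every component of $D\cup\Gamma(f)$ meets $D$. The \emph{closure} $\cl(D)$ is the union of $D$ and all the graphs $\Gamma(f)$ with $f$ $D$-admissible. Closure preserves inclusions and commutes with the action of $H$.

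\begin{Lemma}\label{l:closure}\
\begin{enumerate}[label={\normalfont(\alph*)}]
\item Every finite subgraph of $\cl(D)$ lies in $D\cup\Gamma(f)$ for a single $D$-admissible $f$. It also lies in $\cl(D_0)$ for some finite subgraph $D_0\subseteq D$.
\item $\cl(\cl(D))=\cl(D)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) There is no cancellation outside $D$ in a sum of $D$-admissible elements. So the sum is $D$-admissible, and the first statement follows. A path in $D\cup\Gamma(f)$ from a vertex of $\Gamma(f)$ to $D$, stopped when it first reaches $D$, lies in $\Gamma(f)$. Hence $f$ is admissible for the finite graph $D\cap\Gamma(f)$, which gives the second statement.

(b) Let $f$ be $\cl(D)$-admissible. By (a), there is a $D$-admissible $f'$ with $\cl(D)\cap\Gamma(f)\subseteq D\cup\Gamma(f')$. For large $n$, the element $f+nf'$ is positive on every edge of $\Gamma(f)\cup\Gamma(f')$ outside $D$. Each vertex of $\Gamma(f)$ is joined in $\Gamma(f)$ to $\cl(D)\cap\Gamma(f)$, and from there to $D$ in $D\cup\Gamma(f')$. So $f+nf'$ is $D$-admissible, and $\Gamma(f)\subseteq\cl(D)$.
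\end{proof}

\subsection{Main technical result (Proposition~\ref{p:main})}
There are two obstructions to traversability. We extend functions $E\to\R$ linearly to $\Q[E]$. An \emph{exponential} of $(\Gamma,M)$ is a non-zero function $\varphi\colon E\to\R_{\ge0}$ that vanishes on $M$ and satisfies $\varphi(h\eps)=\chi(h)\varphi(\eps)$ for some homomorphism $\chi\colon H\to\R_{>0}$.

For the second obstruction, a \emph{height function} is a map $\alpha$ from the vertices and edges of $\Gamma$ to $\R\cup\{-\infty\}$, finite on at least one edge, such that:
\begin{itemize}[leftmargin=8mm]
\item $\alpha(hy)=w(h)+\alpha(y)$ for all $h$ and $y$, where $w\in\Hom(H,\R)$ is non-zero;
\item $\alpha(v)\le\alpha(\eps)$ whenever $v$ is an endpoint of $\eps$.
\end{itemize}
A sink necessarily has height $-\infty$. We call $\alpha$ \emph{integral} if its finite values are integers. Let $\deg f$ be the largest height of an edge of $\Gamma(f)$. For $t\in\R$, let $f|_t$ be the restriction of $f$ to the edges of height $t$, and put
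\[
M_t:=\{f|_t : f\in M,\ \deg f\le t\}.
\]
Let $\Gamma_t$ consist of the edges of height $t$, their endpoints of height $t$, and a new sink that replaces all their lower endpoints. The \emph{level} $(\Gamma_t,M_t)$ is a network over $\ker w$, a group of smaller Hirsch length than $H$. It is \emph{blocked} if there is no non-zero $g\in M_t$ with $g\ge0$ and $\Gamma_t(g)$ connected. (Recall that $\Gamma_t(g)$ contains the sink.) A \emph{barrier} is a height function all of whose levels are blocked.

\begin{Example}
Let $H=\Z^2$, and let $\Gamma$ consist of one orbit of loops at a sink, so that $M$ is an ideal of $\Q[x^{\pm1},y^{\pm1}]$. Exponentials correspond to zeros of $M$ with positive coordinates. The ideal generated by $(x-1)^2+y$ has no such zero, but $\alpha(x^iy^j)=-j$ is a barrier. Indeed, $M_0$ is generated by $(x-1)^2$, which has no non-zero multiple with non-negative coefficients.
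\end{Example}

\begin{Proposition}\label{p:main}
Let $(\Gamma,M)$ be a network over a finitely generated nilpotent group $H$, where $\Gamma$ is connected and has an edge. The following are equivalent:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item The network is traversable.
\item It has no exponential and no barrier.
\item It has no exponential and no integral barrier.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) $\Rightarrow$ (2). Suppose $\varphi$ is an exponential, with $\varphi(\eps)>0$. Any $f\in M$ with $f\ge0$ and $f(\eps)>0$ has $\varphi(f)>0$, a contradiction.

Let $\alpha$ be a height function. Choose edges $\eps,\eps'$ with $\alpha(\eps')<\alpha(\eps)$, and $f\in M$ with $f\ge0$ and $\Gamma(f)$ connected and containing both. Put $t=\deg f$. Each vertex of $\Gamma(f)$ of height $t$ is joined in $\Gamma(f)$ to an endpoint of $\eps'$, which has height less than $t$. Until it first reaches a vertex of height less than $t$, such a path uses only edges of height $t$. So $\Gamma_t(f|_t)$ is connected, and $\alpha$ is not a barrier.

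\medskip
(2) $\Rightarrow$ (1). Fix a finite subgraph $C$ whose translates cover $\Gamma$, and write $YC=\bigcup_{h\in Y}hC$ for $Y\subseteq H$.

\medskip
\emph{Claim 1.} Let $w\in\Hom(H,\R)$ be non-zero and $D_t=\{h:w(h)<t\}\,C$. Then $\cl(D_0)=\Gamma$.

\smallskip
For each vertex or edge $y$, put $\alpha(y)=\inf\{t: y\in\cl(D_t)\}$. Since $hD_t=D_{t+w(h)}$ and closures are subgraphs, $\alpha$ satisfies both displayed conditions for a height function. If $\alpha=-\infty$ on all edges, the claim follows. Otherwise $\alpha$ is a height function, and by (2) it is not a barrier. So there are $t\in\R$ and $f\in M$ such that $\deg f=t$, $f|_t\ge0$, and $\Gamma_t(f|_t)$ is connected.

Choose $t'<t$ above all the heights less than $t$ that occur in $\Gamma(f)$, and put $D=\cl(D_{t'})$. The vertices and edges of $\Gamma(f)$ outside $D$ are exactly those of height $t$. The function $f$ is positive on these edges, and each of these vertices is joined in $\Gamma(f)$ to a lower vertex. Thus $f$ is $D$-admissible, and $\Gamma(f)\subseteq D$ by Lemma~\ref{l:closure}(b). This contradicts $\deg f=t$.

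\medskip
\emph{Claim 2.} There is a finite connected subgraph $B$, with at least one edge, such that $\cl(B)=\Gamma$.

\smallskip
By Claim 1 and Lemma~\ref{l:closure}(a), each non-zero $w$ is negative on some finite set $T_w\subseteq H$ with $C\subseteq\cl(T_wC)$. Being negative on $T_w$ is an open condition, and the unit sphere of $\Hom(H,\R)$ is compact. So there are finite sets $T_1,\dots,T_m$ with $C\subseteq\cl(T_iC)$, such that every non-zero $w$ is negative on one of them. Let $T$ be their union, let $B_0$ be the finite set given by Lemma~\ref{l:spread}, and put
\[
Y=\{h\in H: hC\not\subseteq\cl(B_0C)\}.
\]
If $yT_i$ misses $Y$, then $yC\subseteq\cl(yT_iC)\subseteq\cl(B_0C)$ by Lemma~\ref{l:closure}(b), so $y\notin Y$. Hence $Y$ is $T$-spread. As it misses $B_0$, it is empty. Thus $\cl(B_0C)=\Gamma$, and it remains to enlarge $B_0C$ inside the connected graph $\Gamma$.

\medskip
\emph{Claim 3.} There is $f_0\in M$ with $f_0\ge0$ and $B\subseteq\Gamma(f_0)$.

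\smallskip
Let $\one$ be the sum of the edges of $B$, and consider the convex cone
\[
\mathcal C=\{f+p: f\in M,\ p\in\Q[E],\ p\ge0\}.
\]
For each edge $\eps\notin B$, Claim 2 gives a $B$-admissible $f$ with $f(\eps)\ge1$. Then $f+n\one-\eps\ge0$ for large $n$. So for every edge $\eps$, in $B$ or not, there is $n_\eps\in\N$ with $n_\eps\one-\eps\in\mathcal C$. Consequently, for every $g\in\Q[E]$ there is $n$ with $n\one-g\in\mathcal C$.

Suppose that $-\one\notin\mathcal C$. Then $q(g)=\inf\{\lambda\in\Q:\lambda\one-g\in\mathcal C\}$ is real-valued and sublinear, with $q(\pm\one)=\pm1$ and $q\le0$ on $-\mathcal C$. The Hahn--Banach theorem gives a $\Q$-linear $\varphi\colon\Q[E]\to\R$ with $\varphi\le q$. It satisfies $\varphi(\one)=1$ and is non-negative on $\mathcal C$. Therefore the cone $\mathcal K\subseteq\R^E$ of non-negative functions vanishing on $M$ is non-zero. It is closed in the product topology and $H$-invariant, and every $\psi\in\mathcal K$ satisfies $0\le\psi(\eps)\le n_\eps\psi(\one)$. So Lemma~\ref{l:ray} applies with $\ell(\psi)=\psi(\one)$, and yields an exponential, contrary to (2).

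Hence $-\one=-f_0+p$ with $f_0\in M$ and $p\ge0$. Then $f_0\ge\one$, as required.

\medskip
Now let a finite set of edges be given. By Claim 2 and Lemma~\ref{l:closure}(a), there is a $B$-admissible $f$ such that $B\cup\Gamma(f)$ contains these edges and $\Gamma(f_0)$. For large $n$ we have $f+nf_0\ge0$ and $\Gamma(f+nf_0)=B\cup\Gamma(f)$. This graph is connected, which proves (1).

\medskip
(2) $\Rightarrow$ (3) is trivial. For (3) $\Rightarrow$ (2), we turn a barrier $\alpha$ into an integral barrier, by a perturbation argument familiar from the theory of Gr\"obner fans. Delete the edges of height $-\infty$ and replace $M$ by its projection to the remaining coordinates. This does not affect the levels of $\alpha$, or of the function $\beta$ below, which will be $-\infty$ wherever $\alpha$ is.

The ring $\Q[H]$ is Noetherian~\cite{Hall}. So the $\Q[H]$-module $\bigoplus_tM_t$ has generators $f_1|_{t_1},\dots,f_m|_{t_m}$, where $f_i\in M$ and $\deg f_i=t_i$. Let $\Delta$ be the finite set consisting of one positive value of $w$ and the positive real numbers among
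\[
t_i-\alpha(\eps)\quad(f_i(\eps)\ne0),\qquad\quad\alpha(\eps)-\alpha(v)\quad(v\text{ an endpoint of }\eps).
\]
The finite values of $\alpha$ generate a free abelian group $\Lambda\le\R$ of finite rank, which contains $\Delta$. Approximating a basis of $\Lambda$ by rationals and clearing denominators gives a homomorphism $\lambda\colon\Lambda\to\Z$ that is positive on $\Delta$. Then $\beta=\lambda\circ\alpha$, with $\lambda(-\infty)=-\infty$, is an integral height function. Denote its levels by $(\Gamma'_n,M'_n)$. An edge and one of its endpoints have equal $\beta$-heights exactly when they have equal $\alpha$-heights. So $\Gamma'_n$ is obtained by gluing the graphs $\Gamma_t$ with $\lambda(t)=n$ at their sinks.

\medskip
\emph{Claim 4.} $M'_n\subseteq\bigoplus_{\lambda(t)=n}M_t$.

\smallskip
Let $f\in M$ be non-zero with $\beta$-degree at most $n$. Let $\Theta_0$ be the set of $\alpha$-heights of its edges, and let $\Theta$ be obtained from $\Theta_0$ by subtracting finite sums of elements of $\Delta$. Then $\lambda\le n$ on $\Theta$, with equality only at points of $\Theta_0$. Only finitely many elements of $\Theta$ exceed any given real number.

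Put $g_0=f$. If $g_j\in M$ is non-zero, with $\alpha$-degree $d_j$, write $g_j|_{d_j}=\sum_ia_i\,f_i|_{t_i}$, where $a_i\in\Q[H]$ is supported on $\{w=d_j-t_i\}$. Put $g_{j+1}=g_j-\sum_ia_if_i$. Then $g_j-g_{j+1}$ is the sum of $g_j|_{d_j}$ and terms with $\alpha$-heights in $d_j-\Delta$. By induction, all the $\alpha$-heights occurring in $g_j$ lie in $\Theta$, and the $d_j$ strictly decrease. So some $g_J$ is zero or has degree below $\min\Theta_0$, and hence vanishes on the edges of $\beta$-height $n$. The restriction of $f=g_J+\sum_{j<J}(g_j-g_{j+1})$ to those edges is therefore the sum of the $g_j|_{d_j}\in M_{d_j}$ with $j<J$ and $\lambda(d_j)=n$. This proves the claim.

\medskip
Finally, let $g\in M'_n$ with $g\ge0$ and $\Gamma'_n(g)$ connected. For each $t$ with $\lambda(t)=n$, the part $g|_t$ lies in $M_t$, is non-negative, and has $\Gamma_t(g|_t)$ connected. So it is zero. Hence $g=0$, and $\beta$ is a barrier.
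\end{proof}

\section{The Identity and Subgroup Problems in abelian-by-nilpotent groups (Proof of Theorem~\ref{t:main}(a))}\label{s:algorithm}

We first make the uniformity precise.

\begin{Theorem*}
There is an algorithm with the following specification.
\begin{itemize}[leftmargin=16mm]
\item[{\normalfont Input:}] A finite presentation $\langle X\mid R_0\rangle$ of a virtually nilpotent group $Q=F(X)/K_0$, a finite set $R\subseteq K_0$, and a finite non-empty set $S\subseteq F(X)$.
\item[{\normalfont Output:}] Whether $e\in S^+$, and whether $S^+$ is a group, in
\[G=F(X)\big/\langle\!\langle R\rangle\!\rangle[K_0,K_0].\]
\end{itemize}
\end{Theorem*}

Every finitely generated virtually abelian-by-nilpotent group $G$ arises in this way. Indeed, if $G_0$ is normal of finite index and $\gamma_{c+1}(G_0)$ is abelian, take $Q=G/\gamma_{c+1}(G_0)$. A finite $R$ suffices because $K_0/[K_0,K_0]$ is a Noetherian $\Z[Q]$-module. For a finitely presented nilpotent group one takes $R=R_0$.

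We use the standard algorithms for polycyclic-by-finite groups~\cite{BCRS}, namely membership, presentations of subgroups, intersections and the Fitting subgroup. We also use the following result.

\begin{Theorem}[Hall~\cite{Hall}; Baumslag, Cannonito and Miller~\cite{BCM81}]\label{t:syzygy}
If $Q$ is polycyclic-by-finite, then $\Z[Q]$ is left Noetherian. Given a finite presentation of $Q$ and $f_1,\dots,f_m\in\Z[Q]^k$, one can compute a finite generating set for the module $\{a\in\Z[Q]^m:\sum a_if_i=0\}$ of syzygies.
\end{Theorem}

Clearing denominators gives the same over $\Q[Q]$. So we can compute kernels of maps between finitely presented $\Q[Q]$-modules, and intersections of submodules. Submodules are always given by finite generating sets, and $H$-graphs by orbit representatives and the endpoints of the representative edges. Two further computations with modules are postponed to Lemmas~\ref{l:standard} and~\ref{l:elimination}.

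\begin{Proposition}\label{p:decide}
Given a finitely generated nilpotent group $H$ and a network $(\Gamma,M)$ over $H$, where $\Gamma$ is connected and has an edge, one can decide whether the network is traversable.
\end{Proposition}
\begin{proof}
The algorithm is recursive in the Hirsch length of $H$.
\begin{enumerate}[label=(\arabic*)]
\item Decide whether there is an exponential $\varphi$. The unknowns are the positive values of $\chi$ on a basis of the torsion-free abelianisation of $H$, and the non-negative values of $\varphi$, not all zero, on orbit representatives. Each generator of $M$ imposes a Laurent polynomial equation with rational coefficients. So Tarski's procedure~\cite{Tarski} applies. If there is an exponential, return NO.
\item Otherwise, run two searches in parallel.
\begin{enumerate}[label=(\roman*)]
\item Enumerate $M$. On finding an element as in Lemma~\ref{l:certificate}, return YES.
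\item Enumerate the integral height functions, each of which is specified by finitely many integers and symbols $-\infty$. On finding a barrier, return NO.
\end{enumerate}
\end{enumerate}
By Proposition~\ref{p:main} and Lemma~\ref{l:certificate}, the algorithm stops with the right answer, provided that we can recognise integral barriers. If $H$ is finite, there are no height functions and nothing to recognise.

Let $\alpha$ be integral and put $K=\ker w$. Translation by $h$ carries level $t$ to level $t+w(h)$, so only finitely many levels need to be tested. We compute $M_t$ by Lemma~\ref{l:standard}. For a non-empty union $J$ of $K$-orbits of edges of $\Gamma_t$, let $\Gamma_J$ be the subgraph formed by these edges. The level fails to be blocked exactly when, for some $J$, the graph $\Gamma_J$ is connected and $(\Gamma_J,M_t\cap\Q[J])$ is traversable. Indeed, this condition is clearly sufficient. Conversely, if $g\neq0$ shows that the level is not blocked, let $J$ be the union of the orbits that $g$ meets, and take sums of translates of $g$. Their graphs are connected through the sink.

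There are finitely many $J$. As $\Gamma_J$ has a sink, it is connected if and only if the finite graph $K\backslash\Gamma_J$ is. Its traversability is decided by recursion, since $K$ has smaller Hirsch length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By Lemma~\ref{l:words}(b), it is enough to solve the Subgroup Problem. Let $A$ be the image of $K_0$ in $G$. Put $N=A\cap\langle S\rangle$, and let $L$ be the torsion subgroup of $N$. Compute the image $Q_S$ of $\langle S\rangle$ in $Q$, a nilpotent subgroup $H$ of finite index in $Q$, and $H_S=H\cap Q_S$. Let $\Gamma$ be the Cayley graph of $Q_S$ with respect to $S$, regarded as an $H_S$-graph. By Lemma~\ref{l:words}(c) and Propositions~\ref{p:euler} and~\ref{p:decide}, it remains to compute the kernel of the map $\theta$ in \eqref{e:theta}.

For $u\in F(X)$, let $[u]_X\in\Z[Q]^X$ count the edges of its path in the Cayley graph of $Q$ with respect to $X$. Then $u\mapsto[u]_X$ embeds $A\otimes\Q$ in the finitely presented module
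\[
W=\Q[Q]^X\Big/\sum_{r\in R}\Q[Q]\,[r]_X .
\]
Under this embedding, $\theta$ is the restriction to $\mathcal Z$ of the map $\Q[E]\to W$ given by $(q,s)\mapsto q[s]_X$. Choose orbit representatives to identify $\Q[E]$ with $\Q[H_S]^k$. Their images in $W$ define a $\Q[H]$-linear map $\Q[H]^k\to W$. As $W$ is also finitely presented over $\Q[H]$, we can compute the kernel $P$ of this map. Lemma~\ref{l:elimination} gives $P\cap\Q[H_S]^k$. Intersecting with $\mathcal Z$, the kernel of the boundary map, gives $\ker\theta$.
\end{proof}

It remains to supply the two lemmas. Let $H$ be finitely generated nilpotent and $w\colon H\to\Z$ non-zero, with kernel $K$. Let $F$ be a free $\Q[H]$-module with basis $\eps_1,\dots,\eps_k$, graded by integer heights $\alpha(h\eps_j)=w(h)+\alpha(\eps_j)$. Write $\init(f)$ for the part of $f$ of largest height. Given non-zero $f_1,\dots,f_m\in F$, grade $\Q[H]^m$ in the same way, giving its $i$th basis vector the height $\deg f_i$. We call $(f_i)$ a \emph{standard basis} of the submodule $P$ that it generates if each $f\in P$ equals $\sum a_if_i$ for some $a\in\Q[H]^m$ with $\deg a\le\deg f$. The following is a form of Buchberger's criterion.

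\begin{Lemma}\label{l:standard}
Given non-zero generators of $P\le F$, one can compute a standard basis $(f_i)$ containing them, and an integer $\omega\ge0$ with the following property:
\begin{itemize}[leftmargin=8mm]
\item[$(\dagger)$] if $\deg a>\deg\sum a_if_i$, then there is a syzygy $b$ of $(f_i)$ with $\init(b)=\init(a)$ whose terms all have height at least $\deg a-\omega$.
\end{itemize}
In particular, the levels of an integral height function on a network are computable.
\end{Lemma}
\begin{proof}
We first show that a standard basis exists. Let $\tau$ be a central indeterminate of degree $1$. For $f\in P$ and $n\ge\deg f$, put $f^{(n)}=\sum_\eps f(\eps)\tau^{n-\alpha(\eps)}\eps$, where $\eps$ runs over the $h\eps_j$. These elements span a graded submodule of $F[\tau]$ over the Noetherian ring $\Q[H][\tau]$. So finitely many elements $f_i^{(\deg f_i)}$ generate it. Expressing $f^{(\deg f)}$ in terms of them, with homogeneous coefficients, and setting $\tau=1$ shows that $(f_i)$ is a standard basis. It remains one when further elements of $P$ are added.

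For any tuple $(f_i)$ in $P$ containing the given generators, Theorem~\ref{t:syzygy} provides generators $\sigma_j$ for the syzygies of $(\init(f_i))$. We may take them to be homogeneous. Call the tuple \emph{certified} if for each $j$ there is a syzygy $b_j$ of $(f_i)$ with $\init(b_j)=\sigma_j$. A standard basis is certified, because $\sum_i\sigma_{j,i}f_i$ has degree less than $\deg\sigma_j$. So by enumerating tuples and candidates $b_j$, we find a certified tuple.

Let $\omega$ bound the difference between the heights of any two terms of the same $b_j$. If $\deg a>\deg\sum a_if_i$, then $\init(a)$ is a syzygy of $(\init(f_i))$. Write $\init(a)=\sum c_j\sigma_j$ with homogeneous $c_j$, all non-zero summands having degree $\deg a$. Then $b=\sum c_jb_j$ satisfies $(\dagger)$. Replacing $a$ by $a-b$ lowers the integer $\deg a$ without changing $\sum a_if_i$. Repeating this shows that the tuple is a standard basis.

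For the last statement, let $P$ be the projection of $M$ to the edges of finite height. For each $i$ with $t-\deg f_i\in w(H)$, choose $h_i$ with $w(h_i)=t-\deg f_i$. The elements $h_i\init(f_i)$ generate $M_t$ over $\Q[K]$.
\end{proof}

An elimination procedure like the next one underlies Romanovskii's theorem~\cite{Rom80}.

\begin{Lemma}\label{l:elimination}
Given a subgroup $H_0\le H$ and a submodule $P\le\Q[H]^k$, one can compute generators of the $\Q[H_0]$-module $P\cap\Q[H_0]^k$.
\end{Lemma}
\begin{proof}
If $H_0$ has finite index, this is an intersection inside the finitely generated free $\Q[H_0]$-module $\Q[H]^k$. Otherwise, as $H$ is nilpotent, $H_0$ lies in the kernel $K$ of a non-zero $w\colon H\to\Z$, which can be found from the abelianisation. By induction on the Hirsch length, it suffices to compute $P\cap\Q[K]^k$.

Put $\alpha(h\eps_j)=w(h)$. Compute a standard basis of $P$ for $-\alpha$, and extend it to a standard basis $(f_i)$ for $\alpha$, with constant $\omega$. Let $\rho$ bound $|\alpha|$ on the supports of the $f_i$. Take a non-zero $f\in P\cap\Q[K]^k$. The first basis gives $f=\sum a_if_i$ with $w\ge-\rho$ on the supports of the $a_i$. While $\deg a>0$, subtract a syzygy as in $(\dagger)$. This introduces only group elements with $w\ge-\omega-\rho$, and at the end $w\le\rho$ on all the supports.

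So $P\cap\Q[K]^k=P_0\cap\Q[K]^k$, where $P_0$ is generated over $\Q[K]$ by the $hf_i$, and $h$ runs over the finitely many coset representatives of $K$ with $|w(h)|\le\omega+\rho$. This intersection takes place in a finitely generated free $\Q[K]$-module, so it is computable.
\end{proof}

\section{Adding a linear factor (Proof of Theorem~\ref{t:main}(b))}\label{s:linear}

By the Lie--Kolchin--Mal'cev theorem~\cite[Chapter~3]{Wehrfritz}, a virtually solvable matrix group over any field has a unipotent normal subgroup with virtually abelian quotient. Let $U$ be such a subgroup of $G_2$. The entries of $G_2$ lie in a number field, so after increasing $d$ we may assume $G_2\le\GL_d(\Q)$. Let $A$ be an abelian normal subgroup of $G_1$ with virtually nilpotent quotient. By Lemma~\ref{l:words}(c), we may assume that $A$ is torsion-free.

Given a finite $S\subseteq G_1\times G_2$, put $G=\langle S\rangle$ and $N=G\cap(A\times U)$. For $g\in N$, let $\log g$ be the matrix logarithm of its second coordinate. Let $\uk$ be the rational Lie algebra generated by $\log N$. It is finite-dimensional and nilpotent, with lower central series $\uk=\uk_1\supseteq\uk_2\supseteq\cdots$. For $j\ge2$, define normal subgroups of $G$ by
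\[
L_j=\{g\in N\cap(1\times U):\log g\in\uk_j\}.
\]
The Baker--Campbell--Hausdorff formula gives the following facts. The group $N/L_2$ embeds in $A\times\uk/\uk_2$. For $j\ge 2$ we have $\gamma_j(N)\le L_j$ and $[N,L_j]\le L_{j+1}$. Finally, $\log$ embeds $L_j/L_{j+1}$ in $\uk_j/\uk_{j+1}$, and the image of $\gamma_j(N)$ spans this space.

The next lemma adapts the commutator argument of~\cite{BCM24}, and the reduction to a metabelian quotient in~\cite{BD24}.

\begin{Lemma}\label{l:lift}
If the image of $S^+$ in $G/L_2$ is a group, then $S^+$ is a group.
\end{Lemma}
\begin{proof}
As $L_j$ is eventually trivial, it suffices to show that $S^+L_j=G$ implies $S^+L_{j+1}=G$. We may assume that $V=\uk_j/\uk_{j+1}$ is non-zero. Let $\phi\colon V\to\R$ be non-zero and $\Q$-linear, and regard it as a homomorphism on $L_j$. There are $g\in N$ and $h\in\gamma_{j-1}(N)$ with $\phi([g,h])\ne0$. Replacing $g$ by $g^{-1}$ if necessary, we have $\phi([g,h])<0$.

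For each $y\in\{g^{\pm1},h^{\pm1}\}$, choose $p_y=yz_y\in S^+$ with $z_y\in L_j$. Put $z=z_gz_hz_{g^{-1}}z_{h^{-1}}$. Since $L_j$ is central in $N$ modulo $L_{j+1}$,
\[
p_g^n\,p_h^n\,p_{g^{-1}}^n\,p_{h^{-1}}^n\equiv[g,h]^{n^2}z^n\pmod{L_{j+1}} .
\]
For large $n$, this is an element of $S^+\cap L_j$ on which $\phi$ is negative.

So the image of $S^+\cap L_j$ in $V$ is a semigroup contained in no closed half-space of $V\otimes\R$. The negative of any of its elements is then a non-negative rational combination of its elements, and clearing denominators shows that it is a group. For $s\in S$, choose $p\in S^+$ with $sp\in L_j$, and then $p'\in S^+\cap L_j$ with $spp'\in L_{j+1}$. Thus the image of $S^+$ in $G/L_{j+1}$ is a group, and so equals $G/L_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
The group $Q_S=G/N$ lies in the fixed virtually nilpotent group $Q=G_1/A\times G_2/U$. By Lemma~\ref{l:lift} and Propositions~\ref{p:euler} and~\ref{p:decide}, applied with $L=L_2$, it suffices to compute $\ker\theta$. This is the intersection of the kernels of two maps, $\mathcal Z\to A\otimes\Q$ and $\mathcal Z\to\uk/\uk_2$. The first kernel is computed as in part (a), with $G_2/U$ acting trivially on $W$.

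For the second, compute a presentation $\langle S\mid r_1,\dots,r_m\rangle$ of $Q_S$. The $r_i$ normally generate $N$. So $\uk$ is the smallest Lie algebra that contains the $\log r_i$ and is stable under conjugation by $S$, and it can be found by linear algebra. The finite-dimensional $\Q[Q_S]$-module $\uk/\uk_2$ has an explicit finite presentation, given by the matrices of the generators. The cycles $[r_i]$ generate $\mathcal Z$ over $\Q[Q_S]$ and map to the classes of the $\log r_i$. So Theorem~\ref{t:syzygy} yields the second kernel.
\end{proof}

\section{Triangular matrices over $\Z[x^{\pm1}]$ (Proof of Theorem~\ref{t:undecidable})}\label{s:undecidable}

We encode a counter machine by pairs of arithmetic progressions, in the manner of Conway~\cite{Conway}. Kazachkov~\cite{Kazachkov} has recently used such an encoding for membership in right-angled Artin groups.

By Minsky's theorem~\cite{Minsky}, there is a deterministic two-counter machine with states $0,\dots,m-1$ and halting state $0$ for which the following is undecidable: given $a\in\N$, does the machine, started in state $1$ with counters $(a,0)$, halt with both counters empty? In a state $i\ne0$ the machine does one of two things. Either it increments a counter and moves to a state $i'$. Or it tests a counter, decrementing it and moving to $i'$ if it is positive, and moving to $i''$ if it is zero.

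Encode state $i$ with counters $(a,b)$ by the integer $m2^a3^b+i$. Let $p\in\{2,3\}$ be the prime attached to the counter used in state $i$. Define a partial function $g$ on $\Z$, undefined on $m\Z$, by the following rules for all $j\in\Z$:
\[
\begin{array}{lll}
\text{increment:}& g(mj+i)=pmj+i',&\\
\text{test:}& g(pmj+i)=mj+i',&\\
& g(pmj+\rho m+i)=pmj+\rho m+i''&(0<\rho<p).
\end{array}
\]
Then $g$ simulates the machine. Its graph is a finite union of sets
\[
\{(p_kmj+r_k,\ q_kmj+s_k):j\in\Z\},\qquad p_k,q_k\in\{1,2,3\}.
\]
Let $\sim$ be the equivalence relation on $\Z$ generated by $n\sim g(n)$. As $g(m)$ is undefined, the class of $m$ consists exactly of the integers whose forward orbit reaches $m$. So it is undecidable whether $n\sim m$.

Put $\Lambda=\Z[x^{\pm1}]$, and let $I$ be the \emph{additive} subgroup generated by the elements $x^n-x^{g(n)}$. Then $\Lambda/I$ is free abelian on the $\sim$-classes. So for $z_n=x^n-x^m$ and any integer $l\ge1$,
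\begin{equation}\label{e:I}
lz_n\in I\iff n\sim m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:undecidable}]
For a row $\bu\in\Lambda^3$, a column $\bv\in\Lambda^3$ and $z\in\Lambda$, put
\[
a(\bu)=\begin{pmatrix}1&\bu&0\\0&I_3&0\\0&0&1\end{pmatrix},\quad
b(\bv)=\begin{pmatrix}1&0&0\\0&I_3&\bv\\0&0&1\end{pmatrix},\quad
c(z)=\begin{pmatrix}1&0&z\\0&I_3&0\\0&0&1\end{pmatrix}.
\]
Let $D=\diag(x^m,x^{2m},x^{3m})$, $t=\diag(1,D,1)$ and $\zeta=xI_5$. The matrices $c(z)$ and $\zeta$ commute with all of these, and
\[
[a(\bu),b(\bv)]=c(\bu\bv),\qquad t\,a(\bu)\,t^{-1}=a(\bu D^{-1}),\qquad t\,b(\bv)\,t^{-1}=b(D\bv).
\]
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard rows. Put $\bv_0=(1,1,1)^{\mathsf T}$ and $\bu_k=x^{r_k}\mathbf e_{p_k}-x^{s_k}\mathbf e_{q_k}$. Then
\[
\bu_kD^j\bv_0=x^{p_kmj+r_k}-x^{q_kmj+s_k},
\]
and these are exactly the generators of $I$.

Let $L$ be the group generated by $t$, $b(\bv_0)$ and the $a(\bu_k)$. Let $\mathcal U$ and $\mathcal V$ be the additive groups generated by the $\bu_kD^j$ and by the $D^j\bv_0$, respectively, for $j\in\Z$. The products $\bu\bv$ with $\bu\in\mathcal U$ and $\bv\in\mathcal V$ generate $I$, so
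\[
L=\{a(\bu)\,b(\bv)\,c(z)\,t^j:\bu\in\mathcal U,\ \bv\in\mathcal V,\ z\in I,\ j\in\Z\}.
\]
In particular, $c(z)\in L$ if and only if $z\in I$.

Let $G$ be generated by $L$, $\zeta$ and the $a(x^\rho\mathbf e_1)$ for $0\le\rho<m$. We have $[a(x^\rho\mathbf e_1),t^jb(\bv_0)t^{-j}]=c(x^{\rho+mj})$, so we can compute a word in the generators of $G$ for any $c(z)$. By \eqref{e:I}, membership in $L$ is undecidable. The unitriangular elements of $G$, together with $\zeta$, generate a normal subgroup of class $2$ with quotient $\langle t\rangle$. The quotient of $G$ by the central subgroup $\langle\zeta\rangle c(\Lambda)$ is metabelian.

Let $\Sigma$ be a finite symmetric generating set of $L$ containing $e$, and put
\[
S_n=\zeta\Sigma\cup\{\zeta^{-1}c(z_n)\}.
\]
We claim that $e\in S_n^+$ if and only if $n\sim m$. Suppose that a non-empty word in $S_n$ represents $e$. Its top left entry shows that the last letter of $S_n$ occurs $l$ times, where $l\ge1$ is the number of other letters in the word. As $\zeta$ and $c(z_n)$ are central, $c(lz_n)\in L$. So $n\sim m$ by \eqref{e:I}.

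Conversely, if $n\sim m$, then $-z_n=\sum_i\bu'_i\bv'_i$ is a finite sum with $\bu'_i\in\mathcal U$ and $\bv'_i\in\mathcal V$. For every $l\ge1$,
\[
c(-l^2z_n)=\prod_i\big[a(\bu'_i)^l,\,b(\bv'_i)^l\big],
\]
and the right side has length $O(l)$ over $\Sigma$. For large $l$, padding with $e$ writes it as a product of exactly $l^2$ elements of $\Sigma$. Thus $\zeta^{l^2}c(-l^2z_n)\in S_n^+$. Multiplying by $(\zeta^{-1}c(z_n))^{l^2}$ gives $e\in S_n^+$.

So the Identity Problem in $G$ is undecidable, and by Lemma~\ref{l:words}(b) so is the Subgroup Problem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fields}]
If $k$ is algebraic over $\Q$, both problems are decidable by~\cite{BD24}, or by Theorem~\ref{t:main}(b). In positive characteristic, unipotent groups are torsion. So the Lie--Kolchin--Mal'cev theorem and Lemma~\ref{l:words}(c) reduce both problems to a finitely generated virtually abelian group. Every other field contains a copy of $\Z[x^{\pm1}]$, and Theorem~\ref{t:undecidable} applies.
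\end{proof}

We close with two cases that our results leave open.

\begin{Question}
Is the Identity Problem decidable in every finitely generated abelian-by-polycyclic group?
\end{Question}

Theorem~\ref{t:syzygy} is still available there, but Lemma~\ref{l:spread} is not. In $\Z^2\rtimes\langle t\rangle$, with $t$ acting by a hyperbolic matrix, the left cosets of $\langle t\rangle$ form an infinite family of disjoint $\{t^{\pm1}\}$-spread sets.

\begin{Question}
Is the Identity Problem decidable in finitely generated solvable subgroups of $\GL_3(\Q(x))$ and $\GL_4(\Q(x))$?
\end{Question}

In dimension $2$ such groups are virtually metabelian, so Theorem~\ref{t:main} applies. From dimension $5$ on, Theorem~\ref{t:undecidable} gives a negative answer.

\end{document}
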